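\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\free}{\mathrm{free}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Book-Ising with fewer than two pages]{Free boundary conditions for critical Book-Ising with fewer than two pages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

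\begin{abstract}
The R\'enyi entropy of index $n$ of the critical Ising chain is the free energy of the Ising model on a book with $N=2n$ pages. This model is predicted to change its behaviour abruptly at $N=2$. We prove the prediction for all real $0<N<2$: however strong the coupling along the spine, a page has free boundary conditions at large scales, and disjoint arcs of the spine become independent. In particular, the R\'enyi entropy has no constant term for any $0<n<1$, as conjectured by St\'ephan, Misguich and Pasquier in 2010. The proof is non-perturbative. It rests on a bound on the cost of moving a domain wall which holds for every configuration of the spine.
\end{abstract}

\maketitle

\section{Introduction}

Take $N$ copies of the critical Ising model on a half-plane and identify their boundaries. The copies are the \emph{pages} of a book, and the common boundary is its \emph{spine}. Once the pages are summed out, $N$ enters the law of the spine only as an exponent. It can therefore be any positive real number, which is what the study of R\'enyi entropies requires.

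The value $N=2$ is expected to separate two opposite behaviours. Duminil-Copin, Garban and Tassion \cite{DGT} proved that for $N\ge3$ and a large coupling along the spine, the spine is ordered and each page sees monochromatic boundary conditions. Here we determine what happens for $N<2$.

\subsection{Book-Ising with a real number of pages.}

Let $\T_L:=\Z/L\Z$. The critical Ising chain has the Hamiltonian
\[
H:=-\sum_{x\in\T_L}\big(\mathsf Z_x\mathsf Z_{x+1}+\mathsf X_x\big)\qquad\text{on }\ell^2(\{\pm1\}^{\T_L}),
\]
where $\mathsf Z_x$ multiplies by $\sigma_x$ and $\mathsf X_x$ flips $\sigma_x$. Let $\Psi$ be its positive unit ground state and $E_0$ the ground state energy. Set $p_L:=\Psi^2$ and $T_\tau:=e^{-\tau(H-E_0)}$.

Up to a constant, $T_\tau(\sigma,\beta)$ is the partition function of the critical space-time Ising model on $\T_L\times[0,\tau]$, with spins $\sigma$ at the bottom and $\beta$ at the top. Likewise, $\Psi(\sigma)$ is the partition function of the page $\T_L\times[0,\infty)$ with boundary spins $\sigma$. In this page, the row at height $\tau$ has law $\beta\mapsto T_\tau(\sigma,\beta)\Psi(\beta)/\Psi(\sigma)$. Free boundary conditions are obtained by sampling $\sigma$ proportionally to $\Psi$.

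The spine of the book with $N=2n$ pages and an additional coupling $J\ge0$ has law
\[
\mu_L(\sigma):=\frac1{\cZ_L}\,p_L(\sigma)^n\exp\Big[J\sum_{x}\sigma_x\sigma_{x+1}\Big],
\]
where $\cZ_L=\cZ_L(n,J)$ is the normalizing constant. The \emph{R\'enyi entropy} of the chain is
\[
S_n(L):=\frac1{1-n}\log\sum_\sigma p_L(\sigma)^n=\frac{\log\cZ_L(n,0)}{1-n}.
\]
St\'ephan, Misguich and Pasquier \cite{SMP} conjectured that $S_n(L)=s_nL+r_n+o(1)$, where the universal constant $r_n$ jumps at $n=1$ and vanishes identically for $n<1$. Our first result is the statement for $n<1$.

\begin{theorem}\label{thm:renyi}
For every real $0<n<1$ and every $J\ge0$, there exists $\mathsf f=\mathsf f(n,J)$ such that $\cZ_L=e^{\mathsf fL}(1+o(1))$ as $L\to\infty$. In particular,
\[
S_n(L)=s_nL+o(1)\qquad\text{for every }0<n<1 .
\]
\end{theorem}

The reason is that a page does not feel the spine at large scales. Let $\mathbb P^\sigma_{L,\eps}$ be the law of the spins at heights at least $\eps L$, considered up to a global flip, in the page with boundary spins $\sigma$. Define $\mathbb P^\free_{L,\eps}$ in the same way for free boundary conditions.

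\begin{theorem}\label{thm:free}
Let $0<n<1$, $J\ge0$ and $\eps>0$. If $\sigma$ has law $\mu_L$, then
\[
\big\|\mathbb P^\sigma_{L,\eps}-\mathbb P^\free_{L,\eps}\big\|_{\mathrm{TV}}\longrightarrow0\qquad\text{in probability.}
\]
\end{theorem}

The spine itself has no macroscopic correlations.

\begin{theorem}\label{thm:indep}
Let $0<n<1$ and $J\ge0$, and let $A,B$ be disjoint closed arcs of $\R/\Z$. Under $\mu_L$, the total variation distance between the joint law of $(\sigma_x)_{x/L\in A}$ and $(\sigma_x)_{x/L\in B}$ and the product of their laws tends to $0$.
\end{theorem}

\begin{remark}
The range of $n$ in Theorem~\ref{thm:indep} cannot be enlarged to include $n=1$. For $n=1$ and $J=0$ the spine is a line in the critical planar model, spin correlations are of order $|x-y|^{-1/4}$, and the normalized magnetizations of two arcs remain correlated.
\end{remark}

\begin{remark}
We do not treat the part of the conjecture of \cite{SMP} concerning $n\ge1$. We also obtain no rate of convergence. The rates are expected to be negative powers of $\log L$.
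\end{remark}

\subsection{Motivations and earlier work.}

For the Ising model, the coupling between pages is marginal. The one-loop computations of Cardy \cite{Car} and of Igl\'oi, Turban and Berche \cite{ITB} give a flow proportional to $N-2$, so that a weak coupling should disappear logarithmically when $N<2$. R\'enyi entropies correspond to a coupling of order one, which is out of reach of this expansion. The conjecture of \cite{SMP} was based on numerics. It has since been supported by field-theoretic arguments and further numerics \cite{ZBM,Ste,KMV}.

The cases $n=\frac12$ and $n=\infty$ reduce to explicit products \cite{SMP}. We are not aware of a proof for any other $n\in(0,1)$. Rajabpour \cite{Raj1,Raj2} recently used the Cauchy structure of $p_L$ to obtain exact finite-size representations of $S_n$. His asymptotic analysis concerns $n\ge1$ and is conditional on the control of a residual expansion. The arguments of \cite{DGT} use random-cluster and random-current representations of the whole book, which are not available for non-integer $N$.

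Our starting point is the following observation. Let $\rho_{xy}$ be the factor by which $p_L$ is multiplied when the spins between $x$ and $y$ are flipped. A change of variables shows that $\rho_{xy}^n$ has expectation of order one under $\mu_L$. On the other hand, we prove that the average of $\rho_{xy}$ over $x$ and $y$ is at most $5$ for \emph{every} configuration. Since $t\mapsto t^n$ is strictly concave for $n<1$, the two facts are compatible only if the fluctuations of $x\mapsto\rho_{xy}$ are square-summable over the scales. We then show that a flat, non-zero profile characterizes free boundary conditions.

Averaging over the position of a domain wall goes back to Thouless \cite{Tho}, and the use of a fractional moment is modelled on the theory of multiplicative cascades \cite{KP}. The identity \eqref{eq:key} below is a boundary version of Smirnov's construction of the primitive of the squared fermionic observable \cite{Smi}.

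\subsection*{Organization of the paper.}
Section~\ref{sec:2} contains the preliminaries and the bound on the cost of a flip. It ends with the proofs of the theorems given Propositions~\ref{prop:free} and~\ref{prop:glue}. Section~\ref{sec:3} shows that the cost of a flip has a flat profile. Proposition~\ref{prop:free} is deduced in Section~\ref{sec:4}, and Proposition~\ref{prop:glue} is proved in Section~\ref{sec:5}.

\smallskip
\emph{From now on, $n\in(0,1)$ and $J\ge0$ are fixed. The positive constants $c,C$ depend only on $n$ and $J$, and may change from line to line.}

\section{Preliminaries and the cost of a flip}\label{sec:2}

\subsection{Mixing in a page.}

We also need pages of finite height with a free top side. For an integer $\tau\ge1$, set $\Psi^\tau:=T_\tau\one/\|T_\tau\one\|$ and $p^\tau_L:=(\Psi^\tau)^2$, and define $\mu_L^\tau$ and $\cZ_L^\tau$ with $p_L^\tau$ in place of $p_L$. We speak of \emph{the page $(L,\tau)$}. The value $\tau=\infty$ refers to the original page.

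The space-time model is a limit of nearest-neighbour ferromagnets, obtained by discretizing the vertical direction. We use three known facts about it.
\begin{itemize}
\item[(F1)] Partition functions are log-supermodular in the boundary spins, that is, $F(\alpha\vee\beta)F(\alpha\wedge\beta)\ge F(\alpha)F(\beta)$. This property is preserved when some variables are summed out \cite{KR}.
\item[(F2)] In a ferromagnet with an arbitrary external field, the difference between the magnetizations of a vertex under $+$ and $-$ boundary conditions is at most its value in zero field \cite[Theorem 1.1]{DSS}.
\item[(F3)] The FK representation has the RSW property \cite[Theorem 1.5 and Section 5]{DLM}, \cite{Li}. That is, a rectangle of given aspect ratio is crossed in either direction by a primal or dual path with probability bounded below, uniformly in its size and in the boundary conditions at a comparable distance.
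\end{itemize}
By comparison between boundary conditions, the bound in (F3) for dual paths also holds up to a free side of the domain.

The \emph{diameter} of a positive function of two variables is
\[
\Delta(F):=\sup_{\alpha,\alpha',\beta,\beta'}\log\frac{F(\alpha,\beta)F(\alpha',\beta')}{F(\alpha,\beta')F(\alpha',\beta)} .
\]
Suppose that $\alpha,\beta$ are spin configurations and that $F$ is log-supermodular. Write $\pm$ for the constant configurations. Then
\begin{equation}\label{eq:extreme}
\Delta(F)\le 2t(F),\qquad\text{where }t(F):=\log\frac{F(+,+)F(-,-)}{F(+,-)F(-,+)} .
\end{equation}
Indeed, for each $\beta$ the function $\alpha\mapsto\log F(\alpha,\beta)-\log F(\alpha,-)$ is increasing, and its oscillation is at most $t(F)$.

For an interval $I$ and an integer $d\ge1$, let $I^d$ be the $d$-neighbourhood of $I$.

\begin{lemma}[Mixing Lemma]\label{lem:mix}
Consider two pages $(L,\tau)$ and $(L',\tau')$ with $L,L'\ge|I^d|+2$, and spine configurations $\sigma,\sigma'$ which agree on $I^d$. Let $\tilde\sigma,\tilde\sigma'$ be obtained by replacing the spins of $I$ with the same word. Then
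\[
\Big|\log\frac{p_L^\tau(\tilde\sigma)}{p_L^\tau(\sigma)}-\log\frac{p_{L'}^{\tau'}(\tilde\sigma')}{p_{L'}^{\tau'}(\sigma')}\Big|\le
\begin{cases}
C(|I|/d)^c&\text{if }|I|/10\le d\le\tau\wedge\tau',\\
Ce^{-cd/\tau}&\text{if }\tau=\tau'\le d.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $B:=I^d\times[0,d\wedge\tau]$. Let $\partial B$ consist of the two columns adjacent to $B$, together with the top side in the first case. Let $F(\alpha,\beta)$ be the partition function of $B$ with spins $\alpha$ on $I$, $\sigma$ on $I^d\setminus I$ and $\beta$ on $\partial B$. In both pages, the ratio of the partition functions after and before the replacement is an average over $\beta$ of $F(\tilde\sigma_I,\beta)/F(\sigma_I,\beta)$. The left-hand side is therefore at most $2\Delta(F)\le4t(F)$.

Merge $I$ into a single vertex and regard the spins of $I^d\setminus I$ as an infinite external field. Add a field at the merged vertex so that its magnetizations under $\beta=+$ and $\beta=-$ are opposite. They are then equal to $\pm\tanh(t(F)/4)$. By (F2),
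\[
\tanh(t(F)/4)\le\phi[I\leftrightarrow\partial B],
\]
where $\phi$ is the FK measure which is wired on $I$, wired on $\partial B$, and free elsewhere.

In the first case, apply (F3) to dual half-circuits in dyadic half-annuli around $I$. This bounds the probability by $1-c$ and by $C(|I|/d)^c$. In the second case, apply (F3) to vertical dual crossings of boxes of size $\tau$ on both sides of $I$. This bounds it by $1-c$ and by $Ce^{-cd/\tau}$.
\end{proof}

We encode the two kinds of boundary conditions by the vectors
\[
\xi_\sigma:=\frac{\delta_\sigma+\delta_{-\sigma}}{2\Psi(\sigma)},\qquad\xi_\free:=\frac{\one}{\langle\one,\Psi\rangle}.
\]
Both have scalar product $1$ with $\Psi$, and $\xi_\free$ is a convex combination of the $\xi_\sigma$.

\begin{lemma}\label{lem:norm}
For $\eps>0$ and $L$ large, $1\le\|T_{\eps L}\xi\|\le C_\eps$ for $\xi=\xi_\free$ and for every $\xi=\xi_\sigma$.
\end{lemma}

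\begin{proof}
The lower bound follows from $\langle\Psi,T_{\eps L}\xi\rangle=1$. Let $F:=T_{2\eps L}$. The ratio $F(+,-)/F(+,+)$ is the probability that the two wired ends of the cylinder are not connected. By (F3) it is at least $c_\eps$, so $\Delta(F)\le C_\eps$ by \eqref{eq:extreme}. Thus $F(\sigma,\sigma)F(\alpha,\beta)\le C_\eps F(\sigma,\beta)F(\alpha,\sigma)$. Multiplying by $\Psi(\alpha)\Psi(\beta)$ and summing gives $\|T_{\eps L}\delta_\sigma\|^2=F(\sigma,\sigma)\le C_\eps\Psi(\sigma)^2$.
\end{proof}

\subsection{Free fermions.}

Identify $\C^L$ with the functions on $\Z$ such that $u(x+L)=(-1)^{L-1}u(x)$. An orthonormal basis is
\[
f_j(x):=L^{-1/2}(-1)^xe^{2\pi ijx/L},\qquad j\in\Z+\tfrac12\ \text{ modulo }L .
\]
Note that $\bar f_j=f_{-j}$. For $0<j<L$, extend $f_j$ to $z\in\C$ as $L^{-1/2}e^{i\pi z(2j/L-1)}$. By linearity, every $u\in\C^L$ extends to a trigonometric polynomial with frequencies in $(-\pi,\pi)$, which is real on $\R$ when $u$ is a real vector. The \emph{half-shift}
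\[
(Gu)(x):=u(x+\tfrac12)
\]
belongs to $SO(L)$. It satisfies $Gf_j=\lambda_jf_j$, where $\lambda_j=-i\sgn(j)e^{i\pi j/L}$ for $|j|<L$.

We recall the solution of the chain \cite{LSM,Pfe}. The Jordan--Wigner transformation provides anticommuting self-adjoint involutions $a_x,b_x$, for $0\le x<L$, such that on flip-invariant functions
\[
\mathsf Z_x\mathsf Z_{x+1}=ia_xb_x,\qquad\mathsf X_{x+1}=ia_x(G^2b)_x .
\]
For $O\in SO(L)$, let $\Omega_O$ be the unit vector, unique up to a phase, which is fixed by all the $ia_x(Ob)_x$. Then $\Psi=\Omega_G$ and $2^{-L/2}\one=\Omega_{G^2}$. Writing $a(f):=\sum_xf(x)a_x$, one has $a(f_j)=c_j^*+c_{-j}$, where $c_j^*$ creates a fermion of energy $4|\sin(\pi j/L)|$ above $\Psi$.

Let $w_x:=\sigma_x\sigma_{x+1}$ be the \emph{wall configuration} of $\sigma$, and $W:=\operatorname{diag}(w)$. Then $(\delta_\sigma+\delta_{-\sigma})/\sqrt2=\Omega_W$. We call $w\in\{\pm1\}^{\T_L}$ \emph{even} or \emph{odd} according to the sign of $\prod_xw_x$. Wall configurations of spins are the even ones, and we write $p_L(w)$ for $p_L(\sigma)$.

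We use two standard properties of these states \cite{BB}. The first is the overlap formula $|\langle\Omega_O,\Psi\rangle|^2=\det\frac{1+O^TG}2$. It gives
\begin{equation}\label{eq:det}
p_L(w)=\frac12\det\frac{1+WG}2,\qquad\langle\one,\Psi\rangle^2=2^L\prod_{0<j<L}\cos\Big(\frac{\pi j}{2L}-\frac\pi4\Big).
\end{equation}
By the midpoint rule, there is a constant $\mathsf f_0$ such that
\begin{equation}\label{eq:half}
\log\cZ_L(\tfrac12,0)=\log\langle\one,\Psi\rangle=\mathsf f_0L+O(1/L).
\end{equation}

The second property is Wick's rule. If $\xi$ is the multiple of $\Omega_O$ with $\langle\xi,\Psi\rangle=1$, then $\langle\xi,a(f)\cdots a(f')\Psi\rangle$ is the Pfaffian of the corresponding two-point functions. To compute these, set $A_{xy}:=\langle\xi,a_xa_y\Psi\rangle$. The relations $a\Psi=iGb\Psi$ and $a\xi=iOb\xi$ give $A^T=GO^TA$. As $A+A^T=2$, we find $A^T=2G(O+G)^{-1}$, that is,
\begin{equation}\label{eq:wick}
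\langle\xi,a(f_k)a(f_{-j})\Psi\rangle=2\lambda_j\langle f_j,(O+G)^{-1}f_k\rangle .
\end{equation}
For even $w$, define the real matrix $\Gamma:=(W+G)^{-1}$ and set $\Gamma_{j,k}:=\langle f_j,\Gamma f_k\rangle$. The identity $A+A^T=2$ reads $G\Gamma+(G\Gamma)^T=1$.

\subsection{The cost of a flip.}

Let $w^x$ be $w$ with the sign of $w_x$ changed, and let $w^{xy}:=(w^x)^y$. For even $w$, passing to $w^{xy}$ amounts to flipping the spins between the edges $\{x,x+1\}$ and $\{y,y+1\}$. Set
\[
\rho_{xy}:=\frac{p_L(w^{xy})}{p_L(w)},\qquad\bar\rho:=\frac1{L^2}\sum_{x,y}\rho_{xy}.
\]
Let $U:=WG$. The matrix $\mathcal M:=(1-U)(1+U)^{-1}=2\Gamma W-1$ is real and antisymmetric. Changing the signs of $w$ on a set multiplies $\det(1+U)$ by the principal minor of $\mathcal M$ on that set. Hence $\rho_{xy}=\mathcal M_{xy}^2$ for $x\ne y$, while $\rho_{yy}=1$.

Let $u_y$ be the $y$-th column of $2\Gamma$. Since $\mathcal M_{yy}=0$, we have $u_y(y)=w_y$. The equation $(W+G)u_y=2\delta_y$ then gives, for every $x$,
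\begin{equation}\label{eq:uy}
u_y(x)^2=\rho_{xy},\qquad u_y(x+\tfrac12)=-(w^y)_x\,u_y(x).
\end{equation}

\begin{lemma}[Gap Lemma]\label{lem:gap}
For every $L\ge2$ and every even $w$, we have $\bar\rho\le5$. Moreover, the number $\mathsf s:=i-2i\lambda_{-1/2}\Gamma_{-1/2,-1/2}$ is real, and $\mathsf s\le\exp(1/L-\bar\rho)$.
\end{lemma}

\begin{proof}
Let $D$ be the multiplication by $e^{2\pi ix/L}$ and $P$ the orthogonal projection on $f_{-1/2}$. Since $Df_j=f_{j+1}$ and $D$ commutes with $W$,
\begin{equation}\label{eq:disp}
D^{-1}UD=e^{i\pi/L}\,U(1-2P).
\end{equation}
List the eigenphases of $Ue^{-itP}$ as a non-decreasing sequence $(\theta_k(t))_{k\in\Z}$, continuous in $t$, with $\theta_{k+L}=\theta_k+2\pi$. Each $\theta_k$ is non-increasing in $t$ because $P\ge0$, and taking determinants shows that $t+\sum_{k=1}^L\theta_k(t)$ is constant. By \eqref{eq:disp}, the spectrum at $t=\pi$ is that of $U$ rotated by $-\pi/L$. At $t=2\pi$ it is that of $U$. The value of the sum fixes the labelling in both cases, and we get
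\[
\theta_{k-1}(0)=\theta_k(2\pi)\le\theta_k(\pi)=\theta_k(0)-\pi/L .
\]
So the eigenphases of $U$ are at least $\pi/L$ apart.

The spectrum of $U$ is invariant under conjugation, and it avoids $-1$ because $p_L(w)>0$. Its phases $\vartheta_1>\vartheta_2>\cdots$ in $(0,\pi)$ therefore satisfy $\vartheta_k\le\pi-(2k-1)\pi/(2L)$. Computing the Hilbert--Schmidt norm of $\mathcal M$, we obtain
\[
L^2\bar\rho-L=2\sum_k\tan^2\frac{\vartheta_k}2\le2\sum_{k\ge1}\frac{16L^2}{\pi^2(2k-1)^2}=4L^2 .
\]

Next, \eqref{eq:disp} gives $\det(e^{i\pi/L}+U)=-\det(1+U-2UP)$. Since $(1+U)^{-1}U=\Gamma G$, this equals $i\mathsf s\det(1+U)$. Expressing both determinants through the eigenphases yields
\[
\mathsf s=\cos^L\Big(\frac\pi{2L}\Big)\prod_k(1-t_k),\qquad t_k:=\tan^2\frac\pi{2L}\,\tan^2\frac{\vartheta_k}2 .
\]
We have $t_k<1$ for $k\ge2$. Hence either $\mathsf s\le0$, or $\mathsf s\le\exp(-\sum_kt_k)$. Finally, $\sum_kt_k\ge\frac{\pi^2}8(\bar\rho-1/L)\ge\bar\rho-1/L$.
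\end{proof}

The bound on $\bar\rho$ has a local version. Let $\rho^\tau_{xy}$ be defined with $p^\tau_L$, and let $I$ be an interval with $|I|\le10\tau$ and $|I|\le L/4$. Then
\begin{equation}\label{eq:local}
\sum_{x,y\text{ edges meeting }I}\rho_{xy}^\tau\le C|I|^2 .
\end{equation}
To see this, apply the Mixing Lemma with $d=\lceil|I|/10\rceil$, $L'=|I^d|+2$ and $\tau'=\infty$, and then the Gap Lemma on $\T_{L'}$.

\begin{lemma}[Comparison Lemma]\label{lem:comp}
Let $I$ be an interval of length $\ell$. Consider the conditional laws of $\sigma_I$ under $\mu_L^\tau$, given the spins outside $I^\ell$, for all pages with $L\ge12\ell$ and $\tau\ge\ell$ and all values of these spins. Any two of these laws have a ratio bounded by $C$.
\end{lemma}

\begin{proof}
Fix the page. Let $F(\alpha,\beta)$ be the $\mu_L^\tau$-probability that the spins equal $\alpha$ on $I$ and $\beta$ outside $I^\ell$. It is log-supermodular by (F1). Let $x$ and $y$ be edges meeting the left and the right component of $I^\ell\setminus I$ respectively. Flipping the spins between them is a bijection from $\{\alpha=-,\beta=+\}$ to $\{\alpha=+,\beta=+\}$, so
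\[
F(+,+)\le e^{4J}\mu_L^\tau\big[(\rho^\tau_{xy})^n\,;\ \alpha=-,\ \beta=+\big].
\]
Average over $x$ and $y$. Jensen's inequality and \eqref{eq:local} give $F(+,+)\le CF(-,+)$. By flip symmetry and \eqref{eq:extreme}, $\Delta(F)\le C$, which compares the conditional laws within one page. To compare two pages, take $\beta=+$ in both and apply the Mixing Lemma to the interval $I^\ell$ with $d=\ell$.
\end{proof}

\subsection{Proof of the theorems given Propositions \ref{prop:free} and \ref{prop:glue}.}

The main step of the paper is the following.

\begin{proposition}\label{prop:free}
For every $\eps>0$, $\|T_{\eps L}(\xi_\sigma-\xi_\free)\|\to0$ in $\mu_L$-probability.
\end{proposition}

It allows us to replace the page by one of finite height. For such pages, set $\cA_L^\tau:=\cZ_L^\tau/p_L^\tau(+)^n$.

\begin{proposition}\label{prop:glue}
For all $K\ge C$ and all finite $\tau$, the following hold.
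\begin{itemize}
\item[(i)] If $L_1,L_2\ge K\tau$, then $|\log\cA^\tau_{L_1+L_2}-\log\cA^\tau_{L_1}-\log\cA^\tau_{L_2}|\le Ce^{-c\sqrt K}$.
\item[(ii)] Under $\mu_L^\tau$, the joint law of the spins in two arcs at distance at least $K\tau$ is within $Ce^{-c\sqrt K}$ of the product law in total variation.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
After symmetrization, the row at height $\eps L$ has law $\Psi\cdot T_{\eps L}\xi$, with $\xi=\xi_\sigma$ or $\xi=\xi_\free$. By the Cauchy--Schwarz inequality, the $\ell^1$ distance between these two laws is at most $\|T_{\eps L}(\xi_\sigma-\xi_\free)\|$. The Markov property extends this bound to everything above the row.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:renyi} and~\ref{thm:indep}]
Let $\tau\ge\eps L$. We have
\[
\frac{\Psi^\tau(\sigma)}{\Psi(\sigma)}=\frac{\langle T_{\tau/2}\xi_\sigma,T_{\tau/2}\xi_\free\rangle}{\|T_\tau\xi_\free\|},\qquad
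\kappa:=\frac{\cZ_L^\tau(\frac12,0)}{\cZ_L(\frac12,0)}=\frac{\|T_{\tau/2}\xi_\free\|^2}{\|T_\tau\xi_\free\|}.
\]
By Lemma~\ref{lem:norm}, the first ratio is bounded, and $\kappa$ is bounded away from $0$ and $\infty$. By Proposition~\ref{prop:free}, their difference tends to $0$ in $\mu_L$-probability. Bounded convergence gives, uniformly in $\tau\ge\eps L$,
\begin{equation}\label{eq:cut}
\cZ_L^\tau=\kappa^{2n}\cZ_L(1+o(1)),\qquad\|\mu_L^\tau-\mu_L\|_{\mathrm{TV}}\to0 .
\end{equation}
Theorem~\ref{thm:indep} follows from Proposition~\ref{prop:glue}(ii), by taking $\tau=\lceil\eps L\rceil$ and letting $L\to\infty$ and then $\eps\to0$.

For Theorem~\ref{thm:renyi}, set $b(L):=\log\cZ_L(n,J)-2n\log\cZ_L(\frac12,0)$. By \eqref{eq:cut},
\[
b(L)=\log\cA_L^\tau(n,J)-2n\log\cA_L^\tau(\tfrac12,0)+o(1),
\]
since the factors $p_L^\tau(+)$ cancel. Let $L_1,L_2\to\infty$ with $\frac12\le L_1/L_2\le2$. Apply Proposition~\ref{prop:glue}(i) to both terms with $\tau=\lceil\eps L_1\rceil$, and then let $\eps\to0$. This gives
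\[
b(L_1+L_2)-b(L_1)-b(L_2)\longrightarrow0 .
\]
Consequently $\tilde b(L):=\lim_k2^{-k}b(2^kL)$ exists and $\tilde b(L)-b(L)\to0$. Moreover, $\tilde b$ is exactly additive on all pairs with $\frac12\le L_1/L_2\le2$. Writing $L=\lfloor L/2\rfloor+\lceil L/2\rceil$, we get $\tilde b(L)=L\tilde b(1)$ by induction. Together with \eqref{eq:half}, this proves the theorem.
\end{proof}

\section{The cost of a flip has a flat profile}\label{sec:3}

For an $L$-periodic function $v$, write $[v]_m:=\sum_{x\in\T_L}v(x)e^{-2\pi imx/L}$. This section is devoted to the following result.

\begin{proposition}\label{prop:flat}
We have $\mu_L[\bar\rho^{\,n-1}]\le C$. For every integer $m\ge1$,
\[
\frac1{L^2}\sum_y\big|[\rho_{\cdot\,y}]_m\big|\longrightarrow0\qquad\text{in $\mu_L$-probability.}
\]
\end{proposition}

The proof uses two lemmas. The Concavity Lemma shows that, in a much larger system, a certain profile is flat at all large scales. The Rigidity Lemma shows that this is a property of the configuration in a window, and that it persists whatever is placed outside the window.

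\subsection{Profiles.}

The \emph{profile} of an odd configuration $w$ is the positive $L$-periodic function $q_w(x):=p_L(w^x)$. If $\omega$ is even, the profile of $\omega^y$ is $p_L(\omega)\rho_{\cdot\,y}(\omega)$. By \eqref{eq:uy}, for every odd $w$ there is thus a real $u\in\C^L$ with
\[
u(x)^2=q_w(x),\qquad u(x+\tfrac12)=-w_xu(x)\qquad(x\in\Z).
\]
We claim that for $z\in\C$,
\begin{equation}\label{eq:key}
\frac{u(z)^2}{\sin2\pi z}=-\frac1{4\pi}\sum_{x\in\Z}\frac{q_w(x)}{(z-x)(z-x-\frac12)} .
\end{equation}
Indeed, both sides are $L$-periodic and have simple poles with residues $\pm q_w(x)/2\pi$ at $x$ and $x+\frac12$. Both tend to $0$ as $|\Im z|\to\infty$, because the frequencies of $u^2$ lie in $(-2\pi,2\pi)$.

For $z\in(x+\frac12,x+1)$, all the terms of the series are positive, so $u(z)\ne0$. Therefore
\begin{equation}\label{eq:sign}
\sgn u(x+1)=-w_x\sgn u(x).
\end{equation}

For $z=t+is$ with $s>0$, let $P_z(x):=s/(\pi|z-x|^2)$ and
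\[
h_w(z):=\sum_{x\in\Z}P_z(x)q_w(x),\qquad g_w(z):=\frac{s\,|\nabla h_w(z)|}{h_w(z)} .
\]
One may think of $g_w$ as the effective coupling at scale $s$. The right-hand side of \eqref{eq:key} equals $\mathcal C(z)-\mathcal C(z-\frac12)$, where $\mathcal C(z):=\frac1{2\pi}\sum_xq_w(x)/(z-x)$ is summed symmetrically. Since $h_w=-2\Im\mathcal C$,
\begin{equation}\label{eq:grad}
\Big|\frac{u(z)^2}{\sin2\pi z}\Big|\le\frac14\max_{[z-1/2,\,z]}|\nabla h_w| .
\end{equation}

\subsection{Summability over the scales.}

Below, $\omega$ is the wall configuration under $\mu_L$, and $\omega^0$ is $\omega$ with the sign at $0$ changed.

\begin{lemma}[Concavity Lemma]\label{lem:conc}
For every $L$, we have $\mu_L[\bar\rho^{\,n-1}]\le C$ and
\[
\iint_{s\ge2}\mu_L\big[g_{\omega^0}(t+is)^2\big]\,\frac{dt\,ds}{t^2+s^2}\le C .
\]
\end{lemma}

\begin{proof}
By convexity, $\bar\rho^{\,n-1}\le L^{-2}\sum_{x,y}\rho_{xy}^{n-1}$. The change of variables $\omega\mapsto\omega^{xy}$ gives $\mu_L[\rho_{xy}^{n-1}]\le e^{4J}\mu_L[\rho_{xy}]$. The first claim now follows from the Gap Lemma.

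Fix an odd $w$, drop it from the notation, and let $\bar q$ be the mean of $q$. Since $h$ is harmonic and periodic, $\varphi(s):=\frac1L\int_0^Lh(t+is)^n\,dt$ satisfies
\[
\varphi''(s)=-\frac{n(1-n)}{s^2}\,\frac1L\int_0^Lh^ng^2\,dt .
\]
As $s\to\infty$, $\varphi(s)\to\bar q^{\,n}$ and $\varphi'(s)\to0$ exponentially fast. Hence $\int_1^\infty(s-1)|\varphi''|\,ds=\bar q^{\,n}-\varphi(1)\le\bar q^{\,n}$. For $s\ge2$ we have $\frac12\le\sum_xP_z(x)\le2$, so Jensen's inequality gives $h(z)^n\ge c\sum_xP_z(x)q(x)^n$. Altogether,
\begin{equation}\label{eq:LP}
\int_2^\infty\frac{ds}s\,\frac1L\int_0^Ldt\,\sum_{x\in\Z}P_z(x)\,q_w(x)^ng_w(z)^2\le\frac{C}{L^2}\sum_{x,y\in\T_L}q_w(x)q_w(y)^{n-1},
\end{equation}
where we also used $\bar q^{\,n}=\bar q\cdot\bar q^{\,n-1}$ and the convexity of $r\mapsto r^{n-1}$.

Multiply \eqref{eq:LP} by $2\exp(J\sum_xw_x)/\cZ_L$ and sum over odd $w$. Changing one sign of $w$ changes this weight by a factor between $e^{-2J}$ and $e^{2J}$. On the right, substitute $w=\omega^y$. Then $q_w(x)q_w(y)^{n-1}=p_L(\omega)^n\rho_{xy}(\omega)$, so the sum is at most $C\mu_L[\bar\rho]\le5C$. On the left, substitute $w=\omega^x$, so that $q_w(x)=p_L(\omega)$. By translation invariance, the sum is at least
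\[
c\int_2^\infty\frac{ds}s\,\frac1L\int_0^Ldt\,\sum_{x\in\Z}P_{z-x}(0)\,\mu_L\big[g_{\omega^0}(z-x)^2\big].
\]
This is $c/\pi$ times the integral in the statement.
\end{proof}

Let $\Lambda_\ell:=\{\ell,\dots,8\ell\}$ and $K_\delta:=[-1/\delta,1/\delta]\times[\delta,1/\delta]\subset\C$.

\begin{definition}[flat block]
A word $\alpha\in\{\pm1\}^{\Lambda_\ell}$ is \emph{$\delta$-flat} if there exist $L'\ge200\ell$ and an odd configuration $w$ on $\T_{L'}$ which equals $\alpha$ on $\Lambda_\ell$ and satisfies $\iint_{K_\delta}g_w(\ell z)^2\,dt\,ds\le\delta$.
\end{definition}

\begin{lemma}\label{lem:typical}
For every $\delta\in(0,1)$, $\ \inf_{L\ge200\ell}\mu_L[\omega_{\Lambda_\ell}\text{ is $\delta$-flat}]\to1$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
Let $\eta(\ell)$ be the lower limit, as $L'\to\infty$, of the integral of $\mu_{L'}[g_{\omega^0}(z)^2]/|z|^2$ over $\ell K_\delta$. Along any sequence of scales for which the sets $\ell K_\delta$ are disjoint and contained in $\{s\ge2\}$, the Concavity Lemma gives $\sum\eta(\ell)\le C$. Hence $\eta(\ell)\to0$.

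Choose $L'=L'(\ell)\ge200\ell$ for which the integral is at most $\eta(\ell)+1/\ell$. Since $\omega^0=\omega$ on $\Lambda_\ell$, Markov's inequality shows that $\omega_{\Lambda_\ell}$ is $\delta$-flat with $\mu_{L'}$-probability tending to $1$. By the Comparison Lemma, the probability of the complement under $\mu_L$ is at most $C$ times its probability under $\mu_{L'}$.
\end{proof}

\subsection{Flatness is a local property.}

\begin{lemma}[Rigidity Lemma]\label{lem:rigid}
Consider a sequence of scales $\ell\to\infty$, and odd configurations $\tilde w$ on $\T_L$ with $L\ge200\ell$. Suppose that the restriction of $\tilde w$ to $\Lambda_\ell$ is $\delta$-flat, with $\delta\to0$. Let $\tilde q$ be the profile of $\tilde w$, multiplied by a constant so that $\sum_{x\in\T_L}\tilde q(x)=\ell$. Then every subsequential limit of $\frac1\ell\sum_x\tilde q(x)\delta_{x/\ell}$ is a multiple of the Lebesgue measure on $(2,7)$.
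\end{lemma}

\begin{proof}
Let $w$ be given by the definition of flatness. Normalize its profile $q$ so that $h(i\ell)=1$. The positive harmonic functions $h(\ell\,\cdot)$ form a normal family, and every limit has zero gradient. So they converge to $1$ locally uniformly, together with their derivatives. By uniqueness in the Herglotz representation,
\begin{equation}\label{eq:leb}
\frac1\ell\sum_xq(x)\delta_{x/\ell}\ \text{ converges vaguely to the Lebesgue measure.}
\end{equation}

Let $u$ and $v$ be the functions attached to $w$ and $\tilde w$, normalized so that $u^2=q$ and $v^2=\tilde q$ on $\Z$. By \eqref{eq:sign}, we may assume that $\psi_\ell:=v/u$ is positive on $\Lambda_\ell$. For $x,x'\in[2\ell,7\ell]$, the configurations $w^x$ and $w^{x'}$ differ by a flip of the spins between $x$ and $x'$, and the same holds for $\tilde w$. The Mixing Lemma with $d=\ell$ gives
\[
|\log\psi_\ell(x)-\log\psi_\ell(x')|\le C(|x-x'|/\ell)^c .
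\]
Since $\sum_{x\in[2\ell,7\ell]}\psi_\ell(x)^2q(x)\le\ell$, it follows from \eqref{eq:leb} that $\psi_\ell$ is bounded. Along a subsequence, $\psi_\ell(\ell\,\cdot)$ therefore converges uniformly on $[2,7]$ to a continuous function $\psi$. The limiting measure on $(2,7)$ is $\psi(t)^2dt$, and it remains to show that $\psi$ is constant.

Let $\phi$ be a polynomial with double zeros at $2$ and $7$, and write $z=\ell\zeta-\frac14$. Consider
\[
\mathcal I:=\frac1{2\pi i}\oint\phi(\zeta)\,\frac{u(z)v(z)}{\sin2\pi z}\,dz,
\]
where $\zeta$ runs along the boundary of $[2,7]\times[-1,1]$. As $w=\tilde w$ on $\Lambda_\ell$, the product $uv$ takes the same value at $x$ and $x+\frac12$ for $x\in\Lambda_\ell$. By the residue theorem and \eqref{eq:leb},
\[
\mathcal I=\frac1{2\pi}\sum_{2\ell\le x<7\ell}\Big[\phi\Big(\frac{x+\frac14}\ell\Big)-\phi\Big(\frac{x+\frac34}\ell\Big)\Big]\psi_\ell(x)q(x)\longrightarrow-\frac1{4\pi}\int_2^7\phi'\psi .
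\]

On the contour, $|z-x|$ and $|z-x-\frac12|$ are at least $c|\Im\zeta|\,|i\ell-x|$. So \eqref{eq:key} gives
\[
\ell\,\Big|\frac{u(z)^2}{\sin2\pi z}\Big|\le\frac{C\,h(i\ell)}{|\Im\zeta|^2}=\frac C{|\Im\zeta|^2}.
\]
The same bound holds for $v$, because $\tilde q$ has mass $\ell$ per period and $L\ge\ell$. Moreover, by \eqref{eq:grad} and symmetry, the left-hand side tends to $0$ for each non-real $\zeta$. Since $|\phi(\zeta)|=O(|\Im\zeta|^2)$ on the contour, dominated convergence gives $\mathcal I\to0$. Thus $\int_2^7\phi'\psi=0$ for all such $\phi$, and $\psi$ is constant.
\end{proof}

\subsection{Proof of Proposition \ref{prop:flat}.}

The first claim is part of the Concavity Lemma. For the second, fix $M\ge200$ and let $\ell:=\lfloor L/M\rfloor$. By Lemma~\ref{lem:typical} and translation invariance, there is a sequence $\delta_L\to0$ such that, with probability tending to $1$, the words of $\omega$ in the windows $\Lambda_\ell+k\ell$, $0\le k\le M$, are all $\delta_L$-flat. Consider any sequence of configurations with this property.

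Let $\nu_y$ be the probability measure on $\R/\Z$ whose mass at $x/L$ is proportional to $\rho_{xy}$. Take any sequence $y=y_L$ along which $y/L\to t$ and $\nu_y\to\nu$. Apply the Rigidity Lemma to $\omega^y$ in each window which does not contain $y$. The inner parts of these windows overlap, so $\nu$ is a multiple of the Lebesgue measure outside $[t-10/M,t+10/M]$. It follows that, uniformly in $y$,
\[
|\hat\nu_y(m)|\le C/M+\nu_y\big([\tfrac yL-\tfrac{11}M,\tfrac yL+\tfrac{11}M]\big)+o(1).
\]
Multiply by $L^{-2}\sum_x\rho_{xy}$ and sum over $y$. Using $\bar\rho\le5$ and then \eqref{eq:local}, we get
\[
\frac1{L^2}\sum_y\big|[\rho_{\cdot\,y}]_m\big|\le\frac CM+\frac1{L^2}\sum_{\operatorname{dist}(x,y)\le11L/M}\rho_{xy}+o(1)\le\frac{C}M+o(1).
\]
Since $M$ is arbitrary, the proposition follows.\qed

\section{Proof of Proposition \ref{prop:free}}\label{sec:4}

Write $\hat v(j):=\langle f_j,v\rangle$. For $v,v'\in\C^L$ and $0\le m<2L$, we have
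\begin{equation}\label{eq:Q}
[(Gv)(Gv')]_m=e^{i\pi m/L}\Big([vv']_m-2\sum_{\substack{j+j'=m\\0<j,j'<L}}\hat v(j)\hat v'(j')\Big).
\end{equation}
Indeed, $[vv']_m$ is the sum of $\hat v(j)\hat v'(j')$ over the pairs in $(0,L)^2$ with $j+j'\in\{m,m\pm L\}$, and $\lambda_j\lambda_{j'}=-e^{i\pi(j+j')/L}$.

\subsection{The columns of $\Gamma$.}

\begin{lemma}\label{lem:col}
For every fixed $j$, $\|\Gamma f_j\|^2/L\to0$ in $\mu_L$-probability.
\end{lemma}

\begin{proof}
By conjugation we may assume that $j>0$. Let $V_y(\zeta):=\sum_{0<k<L}\hat u_y(k)\zeta^{k-1/2}$. By \eqref{eq:uy}, $(Gu_y)^2=u_y^2=\rho_{\cdot\,y}$. So \eqref{eq:Q} gives
\[
\zeta V_y(\zeta)^2=\frac12\sum_{m=1}^{2L-1}\big(1-e^{-i\pi m/L}\big)[\rho_{\cdot\,y}]_m\,\zeta^m .
\]
Cauchy's estimate on $|\zeta|=\frac12$ yields
\[
\frac4L\|\Gamma^Tf_j\|^2=\frac1L\sum_y|\hat u_y(j)|^2\le\pi4^j\sum_{m\ge1}\frac m{2^m}\cdot\frac1{L^2}\sum_y\big|[\rho_{\cdot\,y}]_m\big| .
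\]
For each $m$, the last factor is at most $5$, and it tends to $0$ in probability by Proposition~\ref{prop:flat}. Finally, $G\Gamma+(G\Gamma)^T=1$ implies $\|\Gamma f_j\|\le1+\|\Gamma^Tf_j\|$.
\end{proof}

\subsection{Identification of the limit.}

Let $\lambda_j^\infty:=-i\sgn j$ be the limit of $\lambda_j$.

\begin{lemma}\label{lem:limit}
For all fixed $j,k$, $\ \Gamma_{j,k}\to\delta_{jk}/(\lambda_j^\infty-1)$ in $\mu_L$-probability.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:flat}, $1/\bar\rho$ is tight. In view of Lemma~\ref{lem:col}, it is enough to prove the convergence along deterministic sequences of configurations such that $\liminf\bar\rho>0$ and $\|\Gamma f_j\|^2=o(L)$ for every $j$.

The vector $a(f_k)a(f_{-j})\Psi$ has norm at most $2$ and involves only energies at most $4\pi(|j|+|k|)/L$ above $E_0$. By \eqref{eq:wick} and Lemma~\ref{lem:norm}, each entry $\Gamma_{j,k}$ is therefore bounded. Passing to a subsequence, we assume that $\Gamma_{j,k}\to\gamma_{j,k}$ for all $j,k\in\Z+\frac12$. As $\Gamma$ is real, $\gamma_{-j,-k}=\overline{\gamma_{j,k}}$.

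Let $v:=\Gamma f_k$ and $v':=\Gamma f_{k'}$. Since $Gv-f_k=-Wv$, and similarly for $v'$, we have the pointwise identity
\[
(Gv-f_k)(Gv'-f_{k'})=vv' .
\]
Take its $m$-th Fourier coefficient for a fixed $m\ge0$ and use \eqref{eq:Q}. The term $(e^{i\pi m/L}-1)[vv']_m$ is $O(\|v\|\|v'\|/L)=o(1)$. In the limit we obtain
\begin{equation}\label{eq:L}
2\sum_{\substack{j+j'=m\\ j,j'>0}}\gamma_{j,k}\gamma_{j',k'}+\lambda^\infty_{m-k}\gamma_{m-k,k'}+\lambda^\infty_{m-k'}\gamma_{m-k',k}=\delta_{m,k+k'} .
\end{equation}

Take first $k=k'=-\frac12$. Induction on $m$ gives $\gamma_{j,-1/2}=0$ for all $j>0$. For $k=-\frac12$ and any $k'$, equation \eqref{eq:L} with $m=j-\frac12$ then reads
\begin{equation}\label{eq:L2}
-i\gamma_{j,k'}+\lambda^\infty_{j-k'-1/2}\,\gamma_{j-k'-1/2,\,-1/2}=\delta_{jk'}\qquad(j>0).
\end{equation}
The case $k'=\frac12$ shows that $\gamma_{j,1/2}=0$ for $j\ge\frac32$. Set $\gamma:=\gamma_{1/2,1/2}$. By conjugation, $\gamma_{j,-1/2}=\bar\gamma\,\delta_{j,-1/2}$ for all $j$. Inserting this into \eqref{eq:L2} gives $\gamma_{j,k'}=(\bar\gamma+i)\delta_{jk'}$ for all $j>0$ and all $k'$. In particular $\bar\gamma+i=\gamma$.

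Finally, \eqref{eq:L} with $k=k'=\frac12$ and $m=1$ reads $2\gamma^2-2i\gamma=1$, so $\gamma=(i\pm1)/2$. The number $\mathsf s$ of the Gap Lemma converges to $i+2\bar\gamma=\pm1$. Since $\liminf\bar\rho>0$, the Gap Lemma excludes the sign $+$, which would correspond to monochromatic boundary conditions. Hence $\gamma=(i-1)/2=1/(-i-1)$, as claimed.
\end{proof}

\subsection{Conclusion.}

The vector $\xi_\free$ corresponds to $O=G^2$ in \eqref{eq:wick}, and
\[
\langle f_j,(G^2+G)^{-1}f_k\rangle=\frac{\delta_{jk}}{\lambda_j^2+\lambda_j}\longrightarrow\frac{\delta_{jk}}{\lambda_j^\infty-1}.
\]
This is the limit found in Lemma~\ref{lem:limit}. By Wick's rule, for any fixed $j_1,\dots,j_{2r}$,
\[
\langle\xi_\sigma-\xi_\free,\ a(f_{j_1})\cdots a(f_{j_{2r}})\Psi\rangle\longrightarrow0\qquad\text{in probability.}
\]

Fix $K$. The flip-invariant eigenvectors of $H$ whose fermions all have index $|j|\le K$ are linear combinations of the vectors above, with coefficients independent of $L$. So the projection of $\xi_\sigma-\xi_\free$ on their span tends to $0$ in probability. All other flip-invariant eigenvectors have energy at least $8K/L$ above $E_0$. By Lemma~\ref{lem:norm}, their contribution to $\|T_{\eps L}(\xi_\sigma-\xi_\free)\|$ is at most
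\[
e^{-4\eps K}\,\|T_{\eps L/2}(\xi_\sigma-\xi_\free)\|\le2C_{\eps/2}\,e^{-4\eps K}.
\]
Letting $L\to\infty$ and then $K\to\infty$ proves Proposition~\ref{prop:free}.\qed

\section{Pages of finite height: proof of Proposition \ref{prop:glue}}\label{sec:5}

Fix a finite $\tau$ and an integer $d\ge3\tau$, and set $\eta:=e^{-cd/\tau}$. We approximate the spine by a Markov chain of blocks of length at least $d$, and show that this chain mixes at a rate which does not depend on $\tau$ or $d$.

\subsection{A Markov approximation.}

For a finite word $\alpha$, let $V(\alpha)$ be the limit as $L\to\infty$ of $\log[p_L^\tau(\sigma)/p_L^\tau(+)]$, where $\sigma$ is $\alpha$ completed by $+$ spins. The limit exists by the Mixing Lemma. Set $V(\alpha,\beta):=V(\alpha\beta)-V(\alpha)$, where $\alpha\beta$ is the concatenation.

Cut $\T_L$ into $r\ge4$ consecutive blocks of length at least $d$, carrying words $\alpha_1,\dots,\alpha_r$, and put $\alpha_{r+1}:=\alpha_1$. We claim that
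\begin{equation}\label{eq:markov}
\log\frac{p_L^\tau(\sigma)}{p_L^\tau(+)}=\sum_{k=1}^rV(\alpha_k,\alpha_{k+1})+O(r\eta).
\end{equation}
Start from the configuration $+$ and insert the words one at a time. By the Mixing Lemma, up to an error $O(\eta)$, the first step contributes $V(\alpha_1)$ and step $k$, for $1<k<r$, contributes $V(\alpha_{k-1},\alpha_k)$. The last step contributes $V(\alpha_{r-1}\alpha_r\alpha_1)-V(\alpha_{r-1}\alpha^+\alpha_1)$, where $\alpha^+$ is the constant $+$ word with the length of $\alpha_r$. Applying the Mixing Lemma to the last word of each concatenation, this equals $V(\alpha_{r-1},\alpha_r)+V(\alpha_r,\alpha_1)-V(\alpha_1)+O(\eta)$. This proves \eqref{eq:markov}.

Let $\mathsf K(\alpha,\beta):=\exp[nV(\alpha,\beta)+J\Sigma(\alpha,\beta)]$, where $\Sigma(\alpha,\beta)$ is the sum of $\sigma_x\sigma_{x+1}$ over the edges inside $\beta$ and the edge joining $\alpha$ to $\beta$. Then
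\begin{equation}\label{eq:chain}
\cA_L^\tau\,\mu_L^\tau(\sigma)=e^{O(r\eta)}\prod_{k=1}^r\mathsf K(\alpha_k,\alpha_{k+1}).
\end{equation}
Let $\mathsf M$ be the matrix obtained by restricting $\mathsf K$ to words of length $d$.

\begin{lemma}\label{lem:doeblin}
We have $\Delta(\mathsf M^2)\le C$.
\end{lemma}

\begin{proof}
Take six blocks of length $d$. Let $F(\alpha,\beta)$ be the $\mu^\tau_{6d}$-probability that the first block carries $\alpha$, the third carries $\beta$, and the last three carry $+$. By \eqref{eq:chain}, $\Delta(\mathsf M^2)\le\Delta(F)+C$.

Let $I$ be an interval of length $\tau$ such that $I^\tau$ lies in the second block. Define $F_+$ like $F$, with the additional condition $\sigma_I=+$. The ratio $F_+/F$ is a conditional probability of $\{\sigma_I=+\}$. By the Comparison Lemma it depends on $(\alpha,\beta)$ only through a bounded factor, so $\Delta(F)\le\Delta(F_+)+C$.

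In the event defining $F_+$, the remaining spins form two intervals, one containing $\alpha$ and one containing $\beta$. They are separated on both sides by at least $\tau$ spins equal to $+$. By the second case of the Mixing Lemma, the weight of a configuration is, up to a bounded factor, a product of functions of the two intervals. Hence $\Delta(F_+)\le C$.
\end{proof}

\subsection{Cutting and gluing.}

By Birkhoff's contraction theorem \cite{Bir}, positive matrices satisfy $\Delta(AB)\le\tanh(\Delta(B)/4)\,\Delta(A)$. Lemma~\ref{lem:doeblin} therefore gives $\Delta(\mathsf M^{2k})\le Ce^{-ck}$. So there are positive vectors $l,l'$ such that
\begin{equation}\label{eq:rank}
\mathsf M^{2k}(\alpha,\beta)=l(\alpha)\,l'(\beta)\exp[O(e^{-ck})].
\end{equation}
Choose $d:=\tau\lfloor\sqrt K\rfloor$ and $k:=\lfloor\sqrt K/10\rfloor$. For $K$ large, $(2k+3)d\le K\tau$ and $k\eta+e^{-ck}\le Ce^{-c\sqrt K}$.

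To prove (i), cut $\T_{L_1}$ into $2k+1$ blocks of length $d$ and one remaining block. Let $B_1(\alpha,\beta):=\sum_\gamma\mathsf K(\alpha,\gamma)\mathsf K(\gamma,\beta)$, where $\gamma$ runs over the words of the remaining block. Define $B_2$ from $\T_{L_2}$ in the same way, and cut $\T_{L_1+L_2}$ by concatenating the two decompositions. By \eqref{eq:chain}, up to factors $e^{O(k\eta)}$, the quantities $\cA^\tau_{L_1}$, $\cA^\tau_{L_2}$ and $\cA^\tau_{L_1+L_2}$ are equal to
\[
\Tr(\mathsf M^{2k}B_1),\qquad\Tr(\mathsf M^{2k}B_2),\qquad\Tr(\mathsf M^{2k}B_1\mathsf M^{2k}B_2).
\]
By \eqref{eq:rank}, up to factors $\exp[O(e^{-ck})]$, these traces are $\langle l',B_1l\rangle$, $\langle l',B_2l\rangle$ and the product of the two. This proves (i).

To prove (ii), enlarge the two arcs so that each has length at least $d$ and each of the two gaps between them consists of $2k+1$ blocks of length $d$. Sum \eqref{eq:chain} over the gaps and use \eqref{eq:rank}. The joint law of the two arcs is then within a factor $\exp[O(e^{-c\sqrt K})]$ of a product measure, which proves (ii).\qed

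\end{document}
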